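\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{Linearity and residual finiteness of diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which diagram groups are residually finite, and we prove that a finitely generated diagram group is linear if and only if it is residually finite. There is a single obstruction to both properties: three elements $g,h,t$ such that $g$ commutes with $t^nht^{-n}$ for every $n \geq 0$, but not for every $n<0$. We also express this obstruction in terms of the semigroup presentation, on which no assumption is made. A finitely generated diagram group without it embeds into a graph product of finitely many copies of $\Z \wr \Z$. The proof is a surgery on Squier complexes, which removes pathological configurations of hyperplanes and preserves the fundamental group.
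\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Mal'cev \cite{Mal40}, finitely generated linear groups are residually finite. The converse is false in general, but it holds in some natural classes, such as tubular groups \cite{Wis26}. This article proves it for the diagram groups of Guba and Sapir \cite{GS97}.

Given a semigroup presentation $\cP= \langle \Sigma \mid \mathcal{R} \rangle$ and a word $w \in \Sigma^+$, the \emph{diagram group} $D(\cP,w)$ is the fundamental group of the \emph{Squier complex} $S(\cP,w)$, a cube complex which records the ways of rewriting $w$ with the relations of $\cP$. Free groups and many right-angled Artin groups are diagram groups. So is Thompson's group $F$, all of whose finite quotients are abelian.

\begin{question}
Which diagram groups are residually finite? Which ones are linear?
\end{question}

The closest earlier work is due to Genevois \cite{Gen15}; see also the survey \cite{Gen25}. He studied when $S(\cP,w)$ is special in the sense of Haglund and Wise \cite{HW08}, in which case $D(\cP,w)$ embeds into a right-angled Artin group. This condition depends on the presentation, and it is only sufficient: the diagram group $\Z \wr \Z$ is linear but lies in no right-angled Artin group. He asked whether every diagram group without a copy of $F$ is linear or residually finite \cite[Question 6.2]{Gen15}. There is a more elementary obstruction.

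\begin{definition}
A \emph{one-sided triple} in a group is a triple $(g,h,t)$ such that $g$ commutes with $t^nht^{-n}$ for every $n \geq 0$, but not for every $n<0$.
\end{definition}

A residually finite group has no one-sided triple, because $t$ has finite order in each finite quotient. This already answers Genevois's question negatively (Example \ref{bullet}). Our main result says that there is no other obstruction. In its statement, $+$ is the sum of diagrams and $\epsilon(a)$ is the trivial diagram on the word $a$.

\begin{thm}\label{main}
For any semigroup presentation $\cP$ and any base word $w$, the following conditions on $G=D(\cP,w)$ are equivalent:
\begin{itemize}
\item[(i)] $G$ is residually finite;
\item[(ii)] every finitely generated subgroup of $G$ is linear over $\mathbb{C}$;
\item[(iii)] $G$ has no one-sided triple;
\item[(iv)] whenever $a,p,b \in \Sigma^+$ satisfy $w=ab$, $a=ap$ and $b=pb$ modulo $\cP$, the subgroups
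\[ D(\cP,ap)+\epsilon(b) \quad \text{and} \quad \epsilon(a)+D(\cP,pb) \]
of $D(\cP,apb)$ centralise each other;
\item[(v)] for every finitely generated subgroup $K \leq G$, some morphism from $G$ to a graph product of finitely many copies of $\Z \wr \Z$ is injective on $K$.
\end{itemize}
\end{thm}

The presentation may be infinite, and the Squier complex may have infinite dimension. For finitely generated groups we obtain the following.

\begin{cor}\label{fg}
For a finitely generated diagram group $G$, the following are equivalent:
\begin{itemize}
\item $G$ is residually finite;
\item $G$ is linear over some field;
\item $G$ is linear over $\mathbb{C}$;
\item $G$ is equationally Noetherian;
\item $G$ satisfies the descending chain condition on centralisers;
\item $G$ embeds into a graph product of finitely many copies of $\Z \wr \Z$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{main} and Mal'cev's theorem show that the first three conditions and the last one are equivalent. Linear groups are equationally Noetherian \cite[Theorem B1]{BMR99}. This implies the chain condition, because centralisers are solution sets of equations. Finally, let $(g,h,t)$ be a one-sided triple and let $C_m$ be the centraliser of $\{t^nht^{-n} \mid n \geq m\}$. The inclusions $C_{m-1} \leq C_m$ are conjugate to one another and one of them is strict. So they are all strict, and the chain condition fails.
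\end{proof}

\begin{cor}
A diagram group is residually finite as soon as its three-generated subgroups are. In this case it is residually a finite $\ell$-group for every prime $\ell$.
\end{cor}

\begin{proof}
The first assertion follows from (iii). The group $\Z \wr \Z$ is residually a finite $\ell$-group, as its quotients $(\Z/\ell^k) \wr (\Z/\ell^k)$ show. Graph products preserve this property \cite[Theorem 5.6]{Gre90}, so (v) gives the second assertion.
\end{proof}

The main implication is (iii) $\Rightarrow$ (v). Words $a,p,b$ as in (iv) behave like a tape: copies of $p$ are produced at one end and absorbed at the other. Such words occur in Guba and Sapir's criterion for containing $\Z \wr \Z$ \cite[Theorem 24]{GS99}, and they are responsible for the failure of specialness in \cite{Gen15}. We show that, under (iii), the fundamental group of the part of the complex where a given tape is visible embeds into a direct product of three groups. One comes from the left of the tape, one comes from its right, and the third is trivial or the wreath product of a free abelian group with $\Z$. We replace this part by a cover of the corresponding product of complexes.

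Taking a cover keeps the fundamental group unchanged, so (iii) can be applied to the next tape. However, the result need not be a Squier complex, and we have to work with a larger class of complexes, which we call \emph{models}. They combine directed $2$-complexes \cite{GS06} with coefficients, as in the diagram products of \cite{GS99}. Decompositions of Squier complexes as graphs of spaces were used in \cite[Section 5]{Gen15}. Our final map to a graph product is the map of Haglund and Wise with coefficients; see \cite{Gen23} for a general theory of such maps.

Section 2 collects background. Section 3 proves that (iii) and (iv) are equivalent. Models are introduced in Section 4. Section 5 carries out the surgery and completes the proof of Theorem \ref{main}, and Section 6 lists some questions.

\section{Preliminaries}

\noindent
\textbf{2.1. Cube complexes.} A cube complex is \emph{nonpositively curved} if its links are flag simplicial complexes. A combinatorial map between such complexes is a \emph{local isometry} if it embeds each link as a full subcomplex. Local isometries are $\pi_1$-injective.

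In a CAT(0) cube complex, distances, geodesics and convexity refer to the $1$-skeleton. A path is geodesic if and only if it crosses no hyperplane twice. Any three vertices have a \emph{median}, which lies on a geodesic between any two of them. The nearest-point projection onto a convex subcomplex is $1$-Lipschitz.

The edges of all our complexes will be oriented, with parallel edges oriented in the same way. Thus each crossing of a hyperplane has a sign, and deck transformations preserve these signs. By \cite{Hag23}, every nontrivial deck transformation $g$ has an \emph{axis}, that is, an invariant bi-infinite geodesic. There is an axis in every nonempty $g$-invariant convex subcomplex, and one through every vertex $x$ which minimises $d(x,gx)$.

All the axes of $g$ cross the same hyperplanes with the same signs. Indeed, if a hyperplane contradicted this for two axes, infinitely many of its $\langle g \rangle$-translates would separate a vertex of the first axis from a vertex of the second.

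\medskip \noindent
\textbf{2.2. Diagram groups and Farley complexes.} We follow \cite{GS97} and \cite[Section 2]{Gen15}. A \emph{diagram} over $\cP$ is a plane directed graph which records a derivation from a top word to a bottom word, with one cell for each relation applied. We write $\Delta_1 \cdot \Delta_2$ for the reduced form of the concatenation, and $\Delta_1+\Delta_2$ for the diagram with $\Delta_1$ on the left and $\Delta_2$ on the right. The group $G=D(\cP,w)$ consists of the reduced diagrams with top and bottom $w$.

The universal cover $X$ of $S(\cP,w)$ is a CAT(0) cube complex \cite{Far03}. Its vertices are the reduced diagrams with top $w$, and $G$ acts by left multiplication. The vertices on the geodesics from $x$ to $y$ correspond to the prefixes of $x^{-1} \cdot y$, hence to the directed paths from the source to the sink of this diagram.

Consider a vertex $x$ of $X$ and a position in its bottom word, which cuts this word as $ab$. We identify this position with the corresponding position in each $x \cdot (\Delta_1+\Delta_2)$, where $\Delta_1$ has top $a$ and $\Delta_2$ has top $b$. An equivalence class $v$ is called a \emph{point}. The vertices $x \cdot (\Delta_1+\Delta_2)$ are those where $v$ is \emph{visible}. They span a convex subcomplex $X(v)$, which is the product of a left factor and a right factor. The stabiliser of $v$ is $G^-(v) \times G^+(v)$, where
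\[ G^-(v)= x \cdot (D(\cP,a)+\epsilon(b)) \cdot x^{-1}, \qquad G^+(v)= x \cdot (\epsilon(a)+D(\cP,b)) \cdot x^{-1}. \]
Two points lie in the same $G$-orbit if and only if their words $a$ are equal modulo $\cP$, and so are their words $b$.

Write $u \leq v$ if $u=v$, or if $u$ lies on the left of $v$ at some vertex where both are visible. This relation is transitive, because $X(v)$ is a product. If $u \leq v$, then $G^-(u) \leq G^-(v)$ and $G^+(v) \leq G^+(u)$. An edge of $X$ applies a relation between two points, and these points depend only on the dual hyperplane.

Call $g \in G$ \emph{simple} if $g= x \cdot (\epsilon(a)+\Delta+\epsilon(b)) \cdot x^{-1}$, where $a,b$ may be empty and $\Delta$ has the following properties. It has the same top and bottom words, it has at least one cell, all its concatenation powers are reduced, and it is not a sum of two diagrams. The source and the sink of $\Delta$ then define two points $u \leq v$, the \emph{ends} of $g$. We use the description of centralisers in the following form.

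\begin{thm}[{\cite[Lemma 15.14 and Theorem 15.35]{GS97}}]\label{centraliser}
Every $g \in G$ is a product of simple elements, each of which commutes with the whole centraliser of $g$. The centraliser of a simple element with ends $u \leq v$ is $G^-(u) \times C \times G^+(v)$, where $C$ is an infinite cyclic subgroup of $G^+(u) \cap G^-(v)$.
\end{thm}

\noindent
\textbf{2.3. Graph products and wreath products.} Given a simplicial graph with a group at each vertex, the \emph{graph product} is the free product of these groups, modulo the relations which make adjacent groups commute. Subgroups of the vertex groups generate their own graph product \cite{Gre90}.

\begin{thm}[\cite{BN19}]\label{linear}
A graph product of finitely many groups which are linear over $\mathbb{C}$ is linear over $\mathbb{C}$.
\end{thm}

For a set $I$, let $W(I)= \Z^{(I)} \wr \Z = \Z^{(I \times \Z)} \rtimes \Z$, where $\Z^{(I)}$ is the free abelian group on $I$. If $I$ is finite, $W(I)$ embeds into $\Z \wr \Z$, which embeds into $\mathrm{GL}_2(\mathbb{C})$. Let $Y(I)$ be the mapping torus of the shift on the union of the finite-dimensional coordinate subtori of $(\mathbb{S}^1)^{I \times \Z}$. This is a nonpositively curved cube complex with one vertex and with fundamental group $W(I)$. Its edges are oriented as in Section 2.1.

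\section{One-sided commutation}

In this section, $G=D(\cP,w)$ and $X$ is the universal cover of $S(\cP,w)$.

\begin{prop}\label{criterion}
Conditions (iii) and (iv) of Theorem \ref{main} are equivalent.
\end{prop}

We need two lemmas. The first one will be used again in Section 5.

\begin{lemma}\label{sandwich}
In a group with no one-sided triple, two subgroups satisfying $K \leq K' \leq hKh^{-1}$ for some element $h$ have the same centraliser.
\end{lemma}

\begin{proof}
Let $c$ centralise $K$ and let $k \in K$. Then $h^{-n}kh^n \in K$ commutes with $c$ for all $n \geq 0$. Hence $hkh^{-1}$ commutes with $c$.
\end{proof}

\begin{lemma}\label{simple}
Let $g,h \in G$ be commuting simple elements with ends $u \leq v$ and $u' \leq v'$. Let $C$ be the cyclic factor of the centraliser of $g$. Then $h \in C$, or $v' \leq u$, or $v \leq u'$.
\end{lemma}

\begin{proof}
By Theorem \ref{centraliser}, $h$ fixes $u$ and $v$. So it has an axis in $X(u) \cap X(v)$, which is a product of three factors. Each hyperplane crossed by this axis lies on the left of $u$, between $u$ and $v$, or on the right of $v$. Hyperplanes of different kinds are transverse.

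These hyperplanes are the $\langle h \rangle$-translates of those given by the cells of the diagram $\Delta$ which defines $h$. As $\Delta$ is not a sum, it is a disc, and its cells are connected through common edges. Two cells with a common edge give hyperplanes which are not transverse. Thus only one kind occurs. If it is the middle one, then $h \in C$. In the other two cases we get $v' \leq u$ or $v \leq u'$, because some cell of $\Delta$ ends at $v'$ and some cell starts at $u'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Section 2.2, condition (iv) is equivalent to
\begin{itemize}
\item[$(*)$] $G^-(z)$ centralises $G^+(z')$ whenever $z$ and $z'$ are comparable points in the same $G$-orbit.
\end{itemize}
Note that $(*)$ is automatic when $z \leq z'$. If (iii) holds and $z' \leq z=hz'$, then $G^-(z')$ and $G^-(z)$ have the same centraliser by Lemma \ref{sandwich}. This centraliser contains $G^+(z')$, which proves $(*)$.

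Conversely, assume $(*)$ and suppose that $(g,h,t)$ is a one-sided triple. By Theorem \ref{centraliser}, we may assume that $g$ and $h$ are simple. Choose a conjugate $h'=t^{n_0}ht^{-n_0}$ which does not commute with $g$. Let the ends $u \leq v$ of $g$ be visible at the vertex $y$, and let the ends $u' \leq v'$ of $h'$ be visible at $y'$.

Among all the vertices on axes of positive powers of $t$, choose one, $x$, as close as possible to $y$. Say that it lies on an axis of $s=t^d$. No hyperplane separating $x$ from $y$ has a finite $\langle s \rangle$-orbit. Otherwise a positive power of $s$ would preserve the halfspace containing $y$, and the projection of $x$ onto this halfspace would lie on an axis of that power and be closer to $y$.

Fix $N$ so large that the axis crosses no hyperplane separating $x$ from $y$ or $y'$ outside its segment from $s^{-N}x$ to $s^Nx$. For all large $n$, the concatenation of geodesics
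\[ y \longrightarrow s^Nx \longrightarrow s^{n-N}x \longrightarrow s^ny', \]
whose middle part follows the axis, is a geodesic. Indeed, the middle part shares no hyperplane with the other two, by the choice of $N$. The hyperplanes of the first part have infinite $\langle s \rangle$-orbits, and those of the last part form the $s^n$-translate of a fixed finite set. So these two parts share no hyperplane for large $n$.

For large $n$, the element $h_n=s^nh's^{-n}$ commutes with $g$. At most one value of $n$ has $h_n$ in the cyclic group $C$ of Lemma \ref{simple}. Indeed, two elements of $C$ with the same translation length are equal or inverse, so two such values would make $(h_n)_{n \in \Z}$ periodic, and $g$ would commute with $h_0=h'$.

Let $m$ be the number of points visible at $x$, and take for $n$ a large multiple of $m!$. By Lemma \ref{simple}, either $v \leq s^nu'$ or $s^nv' \leq u$. We treat the first case; the second is its mirror image. Let $y''$ be a vertex where $v$ and $s^nu'$ are both visible. By convexity, both are visible at the median of $y$, $s^ny'$ and $y''$. Therefore the diagram $y^{-1} \cdot s^ny'$ contains a directed path $\gamma$ from the vertex $v$ of its top to the vertex $s^nu'$ of its bottom.

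For $N \leq j \leq n-N$, the vertex $s^jx$ defines a path from the source to the sink of this diagram. By planarity, it meets $\gamma$ in a point $s^jz_j$ with $z_j$ visible at $x$. Among $m+1$ consecutive values of $j$, two have the same $z_j$. So $\gamma$ contains points $z$ and $s^kz$ with $1 \leq k \leq m$, and these points are comparable. Since $k$ divides $n$, the points $z$ and $s^{-n}z$ are comparable too. From $v \leq z \leq s^nu'$ we get $g \in G^-(z)$ and $h' \in G^+(s^{-n}z)$. Hence $g$ and $h'$ commute by $(*)$, a contradiction.
\end{proof}

\begin{ex}\label{bullet}
Consider the presentation
\[ \cP= \left\langle a_1,a_2,a_3,b_1,b_2,b_3,p \ \left| \ \begin{array}{l} a_1=a_2, \ a_2=a_3, \ a_3=a_1, \ a_1=a_1p \\ b_1=b_2, \ b_2=b_3, \ b_3=b_1, \ b_1=pb_1 \end{array} \right. \right\rangle. \]
By \cite[Section 8]{GS97}, its diagram group with base $a_1b_1$ is
\[ \Z \bullet \Z= \langle g,h,t \mid [g,t^nht^{-n}]=1, \ n \geq 0 \rangle. \]
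The elements $t^igt^{-i}$ and $t^jht^{-j}$ are the standard generators of a right-angled Artin subgroup, and they commute exactly when $j \geq i$. So $(g,h,t)$ is a one-sided triple, and $\Z \bullet \Z$ is not residually finite. It does not contain $F$, because its Squier complex is aspherical of dimension two. Another such diagram group is $(\Z \wr \Z) \wr \Z$, which is not residually finite by Gruenberg's theorem on wreath products \cite{Gru57}.
\end{ex}

\begin{remark}
It follows that the morphism $\Z \bullet \Z \to \mathbb{F}_2 \times \mathbb{F}_2$ of \cite[Example 3.17]{Gen15} is not injective. The hyperplanes of the relations $a_1=a_1p$ and $b_1=pb_1$ cross, and they osculate at $a_1pb_1$. To detect this configuration, condition (iv) of \cite[Theorem 1.2]{Gen15} must allow the words $a,b,\xi$ to be empty. We do not use that theorem.
\end{remark}

\section{Models of a diagram group}

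\subsection{Decorated Squier complexes}

\begin{definition}
A \emph{decorated complex} $\cK$ consists of:
\begin{itemize}
\item a directed graph;
\item a set of \emph{cells}, each with a \emph{top}, which is an edge, and a \emph{bottom}, which is a nonempty directed path with the same initial and terminal vertices;
\item for each vertex $q$, a cube complex $Y_q$, which is a single vertex or some $Y(I)$.
\end{itemize}
The interior vertices of the bottom of a cell, counted with multiplicity, are its \emph{inner vertices}. A vertex of $\cK$ is \emph{recurrent} if it lies on a nonempty closed directed path.
\end{definition}

A \emph{label} is obtained from a directed path by replacing some edges with cells having these edges as tops. The occurrences of vertices along this path are the \emph{positions} of the label. In addition, each position over a vertex $q$ carries a cube of $Y_q$. A label defines a cube, namely the product of the cubes at its positions and of one interval for each cell. Its facets are obtained by passing to a facet at one position, or by replacing one cell with its top or its bottom. In the last case, each new position carries the vertex of its complex $Y_q$. Let $S(\cK)$ be the resulting cube complex. Its edges are oriented from top to bottom, or as in $Y_q$.

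A vertex of $S(\cK)$ is a directed path. A half-edge at this vertex applies a cell forwards to an edge, applies a cell backwards to a subpath, or is a half-edge of $Y_q$ at some position. Call two half-edges \emph{independent} if they are:
\begin{itemize}
\item two cells applied to subpaths with no common edge;
\item a cell, and a half-edge at a position which is not interior to its subpath;
\item two half-edges at different positions;
\item two half-edges at the same position which span a square of $Y_q$.
\end{itemize}
A finite set of half-edges spans a cube if and only if its members are pairwise independent. So $S(\cK)$ is nonpositively curved.

\begin{definition}
A \emph{model} of a group $G$ is a connected nonpositively curved cube complex $S$ with fundamental group $G$, together with a local isometry $S \to S(\cK)$ for some decorated complex $\cK$.
\end{definition}

Each cube of a model has a label. For a vertex or an edge $x$ of $\cK$, let $S[x]$ be the cube complex whose cubes are the cubes of $S$ with a marked occurrence of $x$ in their label. Forgetting the mark gives a local isometry $S[x] \to S$. We call the model \emph{tight} if each $S[x]$ is nonempty and connected, and each cell labels exactly one hyperplane.

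Every model can be \emph{tightened} without changing $S$. Take the components of the complexes $S[x]$ as the new vertices and edges, and the hyperplanes labelled by cells as the new cells. Incidences are read in $S$, and a new vertex over $q$ is decorated with $Y_q$. The labels of $S$ lift to the new decorated complex. The lift is a local isometry, because it changes neither the injectivity on half-edges nor their independence. A new recurrent vertex lies over an old recurrent vertex.

\begin{definition}
A tight model is \emph{split} if, for every recurrent vertex $q$, the complex $Y_q$ is a single vertex and
\[ S[q]=S^-[q] \times S^+[q], \]
where the edges in the direction of $S^-[q]$ act on the left of the marked position and those in the direction of $S^+[q]$ act on its right.
\end{definition}

The part of the label on the left of the mark depends only on the first coordinate. So the cubes of $S^-[q]$ have labels, which define a local isometry to $S(\cK)$. The same holds for $S^+[q]$.

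\begin{lemma}\label{start}
Every diagram group has a split model.
\end{lemma}

\begin{proof}
Let $\cK$ have a single vertex, with trivial decoration, and one edge for each letter of $\Sigma$. For each relation $u=v$, add a new edge $e$ and two cells with top $e$ and with bottoms $u$ and $v$. The component $S$ of $w$ in $S(\cK)$ is the cubical subdivision of $S(\cP,w)$. After tightening, each $S[q]$ is the subdivision of a product $S(\cP,a) \times S(\cP,b)$.
\end{proof}

\subsection{A morphism to a graph product}

Given a model $S \to S(\cK)$, let $S_0$ be the subcomplex of the cubes none of whose vertices has a recurrent position.

\begin{prop}\label{HW}
There is a morphism $\Phi$ from $\pi_1(S)$ to a graph product of groups of the form $W(I)$, whose composition with $\pi_1(S_0,s) \to \pi_1(S,s)$ is injective for every vertex $s$ of $S_0$.
\end{prop}

\begin{proof}
A \emph{symbol} is a cell of $\cK$, or a vertex $q$ with nontrivial decoration. A vertex is regarded as its own initial and terminal vertex. Let $\Gamma$ be the graph on the symbols in which two distinct symbols are adjacent if a directed path, possibly empty, leads from the terminal vertex of one to the initial vertex of the other. Assign the circle $Y(\emptyset)$ to each cell, and $Y_q$ to each symbol $q$. In the product of all these complexes, let $Z$ be the union of the subproducts indexed by the finite cliques of $\Gamma$. It has one vertex, its link is flag, and $\pi_1(Z)$ is the graph product over $\Gamma$ of the fundamental groups of the factors.

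Each edge of $S$ determines an edge of $Z$. The boundary of a square is sent to the boundary of a square, or to the commutator of a loop with itself. This defines $\Phi$.

No symbol occurs twice in the label of a cube of $S_0$, so we get a combinatorial map $S_0 \to Z$. We check that it is a local isometry at a vertex $s$. The label of $s$ visits each vertex of $\cK$ at most once. Hence a symbol determines the place where it is applied, and the map is injective on half-edges.

Now take two half-edges of $S_0$ at $s$ whose images span a square. If their symbols are equal, they span a square of some $Y_q$, so they are independent. Otherwise, a directed path leads from the terminal vertex of one symbol to the initial vertex of the other. The latter vertex cannot occur strictly before the former in the label of $s$, since it would be recurrent. Again the half-edges are independent. Finally, pairwise independent half-edges of $S_0$ span a cube of $S$, and this cube lies in $S_0$.
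\end{proof}

\section{Removing a tape}

Throughout this section, $S \to S(\cK)$ is a split model of a group $G$ with no one-sided triple. A \emph{tape} is a strongly connected component of the graph of $\cK$ which contains an edge. Thus the recurrent vertices are the vertices of the tapes. We fix a tape $T$.

The positions in $T$ along any directed path are consecutive. We call a cell
\begin{itemize}
\item \emph{internal} if both of its ends are in $T$;
\item \emph{entering} if its terminal vertex is in $T$ and its initial vertex is not;
\item \emph{leaving} if its initial vertex is in $T$ and its terminal vertex is not;
\item \emph{bridging} if its ends are not in $T$ but some inner vertex is.
\end{itemize}
A label contains at most one entering cell and at most one leaving cell. A label with a bridging cell has only one such cell, and it has no position in $T$.

Let $\cK'$ be obtained from $\cK$ by identifying the vertices of $T$ to a single vertex $o$, deleting the edges of $T$ and the internal cells, and erasing the edges of $T$ from the bottoms of the other cells. These bottoms remain nonempty. The decoration $Y_o$ will be chosen in Section 5.3. The vertex $o$ is not recurrent, and every recurrent vertex of $\cK'$ is recurrent in $\cK$.

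\subsection{The two sides of a tape}

Let $S_T \subset S$ be the union of the cubes which have a position in $T$. It is connected, because $T$ is connected and the model is tight. The only half-edges which leave $S_T$ apply bridging cells, and independent half-edges of $S_T$ span a cube of $S_T$. So the inclusion is a local isometry, and $H=\pi_1(S_T)$ is a subgroup of $G$.

\begin{lemma}\label{append}
Let $e$ be an edge of $T$ from $q$ to $q'$. There is an isomorphism $C \mapsto Ce$ from $S^-[q]$ onto the subcomplex of $S^-[q']$ of the cubes whose labels end with $e$. There is also an isomorphism $C' \mapsto eC'$ from $S^+[q']$ onto the subcomplex of $S^+[q]$ of the cubes whose labels start with $e$. Moreover, $Ce \times C'$ and $C \times eC'$ are the same cube of $S$.
\end{lemma}

\begin{proof}
Let $Z^-$ and $Z^+$ be these two subcomplexes. As a subcomplex of $S[q]$, the complex $S[e]$ is $S^-[q] \times Z^+$. As a subcomplex of $S[q']$, it is $Z^- \times S^+[q']$. It is connected by tightness. The two product decompositions divide its edges into the same two classes, so they coincide.
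\end{proof}

Iterating, we define $Cp$ and $pC'$ for a directed path $p$ in $T$. For $q \in T$, call a cube of $S^-[q]$ or $S^+[q]$ \emph{short} if the marked position is its only position in $T$. Lemma \ref{append} shows that every vertex of $S_T$ can be written uniquely as
\begin{equation}\label{triple}
s^- \, p \, s^+, \quad \text{with $s^-,s^+$ short vertices and $p$ a possibly empty path in $T$.}
\end{equation}

Every face of a short cube of $S^-[q]$ has the form $Cp$ for a unique short cube $C$ and a unique path $p$ in $T$. The path $p$ can be nonempty only if an entering cell was replaced with its bottom. Let $S_L$ be the cube complex made of the short cubes of all the $S^-[q]$ with $q \in T$, where each face $Cp$ is glued to $C$.

Cutting a cube of $S_T$ at its first position in $T$ writes it as $C \times C'$ with $C$ short. The projections $C \times C' \to C$ define a map
\[ \lambda : S_T \to S_L, \]
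which is continuous by Lemma \ref{append}. Over an open cube coming from $S^-[q]$, it is the projection of a product with the connected fibre $S^+[q]$. By van Kampen's theorem, $\lambda_*$ is onto, and its kernel is normally generated by the fundamental groups of the fibres over the vertices.

Symmetrically, cutting at the last position in $T$ gives a map $\rho : S_T \to S_R$ with fibres $S^-[q]$. An edge of $S_T$ is collapsed by both maps if it applies an internal cell, and by exactly one of them otherwise.

\begin{lemma}\label{sides}
The labels define local isometries $S_L \to S(\cK')$ and $S_R \to S(\cK')$.
\end{lemma}

\begin{proof}
Let $s \in S^-[q]$ be a vertex of $S_L$. A half-edge of $S_L$ at $s$ is a half-edge of $S^-[q]$ at $s$, or else it applies an entering cell backwards at a vertex $sp$, where $p$ is the part in $T$ of the bottom of that cell. Its image in $S(\cK')$ determines $p$, hence $sp$, hence the half-edge itself.

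Take half-edges at $s$ with independent images. At most one of them applies an entering cell. Let $sp \in S^-[q']$ be the vertex where it does so, with $p$ empty if there is none. By Lemma \ref{append}, the other half-edges can be moved to $sp$. They remain independent there, so the whole family spans a unique cube of $S^-[q']$. This cube is short. The proof for $S_R$ is symmetric.
\end{proof}

\subsection{The group of a tape}

Let $X_T$ be the universal cover of $S_T$. As in Section 2.2, a \emph{point} is a component of $X_T[q]$ for some $q \in T$. The group $H$ is transitive on the points over $q$. The stabiliser of such a point $v$ is a copy of $\pi_1(S[q])$, so it splits as
\[ H^-(v) \times H^+(v) \simeq \pi_1(S^-[q]) \times \pi_1(S^+[q]). \]
Draw an arrow from $u$ to $v$ when they are consecutive positions at some vertex of $X_T$, and write $u \leq v$ when a directed path leads from $u$ to $v$. Then $u \leq v$ implies $H^-(u) \leq H^-(v)$ and $H^+(v) \leq H^+(u)$.

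This graph of points is connected, because adjacent vertices of $X_T$ share a point. By tightness, every edge of $T$ starting at $q$ lifts to an arrow starting at any given point over $q$. As $T$ is strongly connected, it follows that
\begin{equation}\label{shift}
\text{for all points $u,v$, there is $h \in H$ such that $v \leq hu$.}
\end{equation}

Set $L=\ker \rho_*$ and $R=\ker \lambda_*$. Then $L$ is generated by the groups $H^-(v)$, and $R$ by the groups $H^+(v)$. In particular, the normal subgroup $LR$ contains the stabiliser of every point. We also set
\[ A=L \cap R, \qquad \Theta=H/LR. \]

\begin{lemma}\label{commute}
The subgroups $L$ and $R$ centralise each other. In particular, $A$ is central in $LR$.
\end{lemma}

\begin{proof}
If $u \leq v$, then (\ref{shift}) gives $h \in H$ with $H^-(u) \leq H^-(v) \leq hH^-(u)h^{-1}$. By Lemma \ref{sandwich}, $H^-(u)$ and $H^-(v)$ have the same centraliser. Since the graph of points is connected, this centraliser is the same for all the points. It therefore contains every $H^+(v)$.
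\end{proof}

This is the only place in the surgery where we use the absence of one-sided triples.

The subgroup $A$ is the kernel of $(\lambda_*,\rho_*)$, and our next aim is to detect it. Let $\widehat{S}=X_T/LR$ be the cover of $S_T$ with deck group $\Theta$. Each hyperplane $J$ of $\widehat{S}$ defines a morphism $\chi_J : LR \to \Z$, which counts the crossings of $J$ with their signs. We call a hyperplane internal or entering if its cell is.

\begin{lemma}\label{internal}
Let $a \in A$ be nontrivial, and let $J$ be the image in $\widehat{S}$ of a hyperplane crossed by an axis of $a$. Then $\chi_J(a) \neq 0$ and $J$ is internal.
\end{lemma}

\begin{proof}
The group $LR$ commutes with $a$, so it permutes the axes of $a$. By Section 2.1, an axis crosses all the lifts of $J$ with the same sign. Hence $\chi_J(a) \neq 0$.

Suppose that $J$ is not internal, and say that its edges are not collapsed by $\lambda$. Since $LR$ contains $\ker \lambda_*$, the cover $\widehat{S}$ is the pullback of a cover $\widehat{S}_L$ of $S_L$. The map $\widehat{S} \to \widehat{S}_L$ has connected fibres, so the edges over a given edge are all dual to one hyperplane. Moreover, every square of $\widehat{S}_L$ lifts. So $J$ is the full preimage of a hyperplane of $\widehat{S}_L$, and $\chi_J$ vanishes on $\ker \lambda_*=R$. This contradicts $a \in R$. The case of $\rho$ is symmetric.
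\end{proof}

\begin{lemma}\label{cyclic}
If $A$ is nontrivial, then $\Theta$ is infinite cyclic.
\end{lemma}

\begin{proof}
The entering hyperplanes of $X_T$ are pairwise disjoint. They cut $X_T$ into convex \emph{chambers}, which are the vertices of a tree on which $H$ acts without inversions. The first position in $T$ defines the same point $v_c$ at all the vertices of a chamber $c$. So the stabiliser of $c$ fixes $v_c$, and it is contained in $LR$.

Let $a \in A$ be nontrivial. By Lemma \ref{internal}, only internal cells are applied along its axes. Hence $a$ stabilises a chamber. Moreover, if $c$ is any chamber stabilised by $a$, then $a$ has an axis in $c$, and so
\begin{equation}\label{lamp}
a \in H^+(v_c) \cap H^-(v),
\end{equation}
where $v \geq v_c$ is the last point in $T$ along this axis.

We claim that no chamber $c$ is stabilised by all of $A$. Otherwise $A \leq H^+(v_c)$. Take $a$ and $v$ as in (\ref{lamp}), and use (\ref{shift}) to choose $h$ with $v \leq hv_c$. Then $h^{-1}ah$ belongs both to $A$ and to $H^-(v_c)$. So it is trivial, a contradiction.

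Thus $A$ is an abelian group of elliptic automorphisms of a tree, with no global fixed vertex. Such a group fixes a unique end; see \cite[I.6.5]{Ser03}. Since $A$ is normal, $H$ fixes this end. Translation towards the end defines a morphism $H \to \Z$. Its kernel consists of elliptic elements, so it lies in $LR$. Therefore $\Theta$ is cyclic.

Finally, take again $a,c,v$ as in (\ref{lamp}) and $h$ with $v \leq hv_c$. For $k \geq 1$ we have $v \leq h^kv_c$, so $h^kah^{-k} \in H^+(v)$. This element differs from $a \in H^-(v)$. By Lemma \ref{commute}, $h^k \notin LR$, so $\Theta$ is infinite.
\end{proof}

Let $B \subset S_T$ be the subcomplex of the cubes with no internal, entering or leaving cell.

\begin{prop}\label{product}
There is a group $W$, trivial or of the form $W(I)$, and a morphism $\varphi : H \to W$ such that
\[ (\lambda_*,\varphi,\rho_*) : H \to \pi_1(S_L) \times W \times \pi_1(S_R) \]
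is injective, and such that $\varphi$ kills every loop freely homotopic into $B$.
\end{prop}

\begin{proof}
If $A$ is trivial, take $W$ trivial. Otherwise $\Theta \simeq \Z$. Let $\mathcal{J}$ be the set of internal hyperplanes of $\widehat{S}$. The stabiliser of an internal hyperplane of $X_T$ fixes the point where its cell starts, so it lies in $LR$. Hence $\Theta$ acts freely on $\mathcal{J}$, and
\[ W=\Z^{(\mathcal{J})} \rtimes \Theta \simeq W(\mathcal{J}/\Theta). \]
Given $h \in H$, lift a loop representing $h$ to a path starting at the base vertex of $\widehat{S}$. Let $c(h) \in \Z^{(\mathcal{J})}$ record its signed crossings with the internal hyperplanes. Then $\varphi(h)=(c(h),hLR)$ defines a morphism, which is injective on $A$ by Lemma \ref{internal}. This proves the first assertion.

A loop in $B$ preserves the positions in $T$, so it represents an element of $LR$. It crosses no internal hyperplane, so $\varphi$ kills it.
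\end{proof}

\subsection{Surgery}

Let $Y$ be a single vertex if $W$ is trivial, and let $Y=Y(I)$ if $W=W(I)$. We complete the definition of $\cK'$ by setting $Y_o=Y$.

Since $Y$ is aspherical, $\varphi$ is induced by a map $f : S_T \to Y$, which is null-homotopic on each component of $B$. After a homotopy, we may assume that $f$ sends $B$ to the vertex of $Y$. By Proposition \ref{product}, the map
\[ \psi=(\lambda,f,\rho) : S_T \to Q=S_L \times Y \times S_R \]
is $\pi_1$-injective. Let $\widehat{Q}$ be the cover of $Q$ with fundamental group $\psi_*(H)$, and let $\widehat{\psi} : S_T \to \widehat{Q}$ be the lift of $\psi$. We define the adjunction space
\[ S'=S \cup_{\widehat{\psi}} \widehat{Q}. \]
The complex $S_T$ is connected and $\widehat{\psi}_*$ is an isomorphism. By van Kampen's theorem, the natural map $S \to S'$ induces an isomorphism of fundamental groups.

To describe $S'$, note that $S$ is a graph of spaces. It is the union of $S_T$, of the subcomplex $S_{\mathrm{out}}$ of the cubes whose vertices have no position in $T$, and of one cylinder $E \times [0,1]$ for each bridging cell, where $E$ is the hyperplane of this cell. The top of each cylinder is attached to $S_{\mathrm{out}}$, and its bottom is attached by a map $i_E : E \to B \subset S_T$. In $S'$, the complex $S_T$ is replaced with $\widehat{Q}$ and $i_E$ with $\widehat{\psi} \circ i_E$. The map $\psi$ is combinatorial on $B$, so $S'$ is a cube complex.

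\begin{thm}\label{surgery}
The labels define a local isometry $S' \to S(\cK')$. After tightening, $S'$ is a split model of $G$.
\end{thm}

\begin{proof}
A cube of $Q$ is labelled by concatenating the labels of its factors in $S_L$ and $S_R$, and placing its factor in $Y$ at the common position $o$. By Lemma \ref{sides}, this gives local isometries from $Q$ and $\widehat{Q}$ to $S(\cK')$. The other cubes of $S'$ keep their labels, and these choices agree on faces.

\medskip \noindent
\emph{Local isometry.} Nothing changes at the vertices of $S_{\mathrm{out}}$. At a vertex of $\widehat{Q}$, it remains to consider the bridging half-edges.

Suppose that two of them have the same image. They apply the same cell, and they come from half-edges of $S$ at vertices $s_1,s_2$ of $S_T$. These vertices have the same images under $\lambda$ and $\rho$. They also have the same subpath in $T$, since it is the part in $T$ of the bottom of the cell. By (\ref{triple}), $s_1=s_2$. The two half-edges coincide because $S$ is a model.

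Next, consider half-edges with independent images, one of which is bridging and comes from a vertex $s=s^-ps^+$ of $S_T$. The others act on the left or on the right of the bridging cell. So they are neither bridging, entering nor leaving, and they do not come from $Y_o$. They are therefore given by half-edges at $s^-$ and $s^+$, which define half-edges of $S$ at $s$. The resulting family at $s$ is independent, so it spans a unique cube of $S$. This cube lies in a cylinder, and it gives the required cube of $S'$. Hence $S'$ is a model.

\medskip \noindent
\emph{Splitting.} A recurrent vertex of the tightened model is a component of $S'[r]$, where $r \notin T$ is a recurrent vertex of $\cK$. Its decoration is trivial. If no directed path joins $r$ and $T$, in either direction, then $S'[r]=S[r]$. Otherwise, by symmetry, assume that a path leads from $T$ to $r$. Then none leads from $r$ to $T$, so no label in $S^+[r]$ involves $T$. We show that $S'[r]$ is a product whose right factor is $S^+[r]$.

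The pieces $S_{\mathrm{out}}[r]$, $E[r]$ and $S_T[r]$ of $S[r]=S^-[r] \times S^+[r]$ are products with $S^+[r]$. The map $\rho$ collapses the directions of $S_T[r]$ which act on the left of the last position in $T$, and its fibres are connected. This only affects the first factor. So $S_R[r]$ is a product with $S^+[r]$, and the same holds for $Q[r]=S_L \times Y \times S_R[r]$.

Let $N=R \cap \ker \varphi$. Since $\rho_*$ is onto, the subgroup
\[ \psi_*(N)=\{1\} \times \{1\} \times \rho_*(N) \]
is normal in $\pi_1(Q)$. It is contained in $\pi_1(\widehat{Q})$. Every loop of $Q[r]$ in the direction of $S^+[r]$ is freely homotopic in $Q$ to the image of such a loop of $S_T[r]$. The latter lies in $B$ and is collapsed by $\lambda$, so it represents an element of $N$. Therefore all the lifts of these loops to $\widehat{Q}$ are closed. It follows that each component of the cover $\widehat{Q}[r]$ of $Q[r]$ is a product with $S^+[r]$.

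The attaching maps of the cylinders commute with the projections to $S^+[r]$, and they send copies of $S^+[r]$ onto copies of $S^+[r]$. So they are products with the identity of $S^+[r]$. Hence $S'[r]$, and each of its components, splits as required.
\end{proof}

\subsection{Proof of the main theorem}

Let $S$ be a model, and let $\gamma_1, \ldots, \gamma_m$ be edge loops based at a vertex $s$. The \emph{weight} of an edge is the number of recurrent inner vertices of its cell, or zero if the edge comes from some $Y_q$. The \emph{complexity} of the family of loops is the number of recurrent positions of $s$, plus the total weight of the edges traversed. If the complexity is zero, the loops lie in $S_0$.

\begin{lemma}\label{descent}
Let $G$ be a diagram group with no one-sided triple, and let $g_1, \ldots, g_m \in G$. In some split model of $G$, these elements are represented by loops of complexity zero.
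\end{lemma}

\begin{proof}
Split models exist by Lemma \ref{start}. Choose one, together with loops representing the $g_i$, so that the complexity is minimal. If it is positive, let $T$ be a tape containing one of the vertices which it counts, and apply Theorem \ref{surgery}.

The map $S \to S'$ sends an edge outside $S_T$ to an edge with the same cell or decoration. It sends an edge of $S_T$ to a path which is homotopic, relative to its endpoints, to an edge path of the following form: some edges coming from $Y_o$, and at most one further edge, with the same cell or decoration as the original one. In the base vertex and in these cells, the vertices of $T$ are erased or replaced with $o$, which is not recurrent. No other vertex becomes recurrent, either in $\cK'$ or after tightening. So the complexity decreases strictly, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
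Proposition \ref{criterion} gives (iii) $\Leftrightarrow$ (iv). We noted (i) $\Rightarrow$ (iii) in the introduction. Mal'cev's theorem, applied to $\langle g,h,t \rangle$, gives (ii) $\Rightarrow$ (iii).

A graph product of finitely many copies of $\Z \wr \Z$ is linear over $\mathbb{C}$ by Theorem \ref{linear}. It is finitely generated, so it is residually finite. Hence (v) implies (ii), and it implies (i) by taking $K$ cyclic.

Finally, assume (iii), and let $K \leq G$ be finitely generated. By Lemma \ref{descent} and Proposition \ref{HW}, there is a morphism $\Phi$ from $G$ to a graph product of groups $W(I)$ which is injective on $K$. The group $\Phi(K)$ lies in the graph product of finitely many subgroups $W(I_0) \leq W(I)$, with each $I_0$ finite. This smaller graph product is a retract of the whole one, and it embeds into a graph product of finitely many copies of $\Z \wr \Z$. Composing $\Phi$ with the retraction and the embedding proves (v).
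\end{proof}

\section{Some open questions}

The proof starts from the product decompositions of Lemma \ref{start}. These need not survive in the cover associated to a subgroup, so our argument does not apply to a residually finite subgroup of an arbitrary diagram group.

\begin{question}
Is every finitely generated residually finite subgroup of a diagram group linear?
\end{question}

The embedding of Corollary \ref{fg} gives the residual properties which pass to subgroups. It does not directly give the others.

\begin{question}
Is every finitely generated residually finite diagram group conjugacy separable?
\end{question}

Finally, we used throughout that a tape has a left side and a right side. This is no longer so for the annular and braided diagrams of \cite{GS97}.

\begin{question}
Is a finitely generated annular or braided diagram group linear whenever it is residually finite?
\end{question}

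\end{document}
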